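\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\dy}{\,d(-y^{-\alpha})}

\title{A short proof of the cluster limit theorem for regularly varying random fields over arbitrary index sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Passeggeri and Wintenberger described the limit of the exceedances of a stationary regularly varying random field observed on general growing subsets of $\Z^k$. We give a short proof of their main theorem. Seen from a uniformly chosen point, the index set converges to a random set, and one mass transport identity for this set and the tail measure yields all the expressions of the limit. No decomposition of the index sets is needed, and the summability condition on the moduli is dropped. The original statement requires one correction: it holds for a sequence of index sets exactly when the weights of its periodic shapes add up to one. We prove that they do when there are finitely many limiting patterns or when $k=1$, and we give an example where they do not. A cluster representation through the ordinary spectral tail field covers both situations.
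\end{abstract}

\noindent{\bf Keywords:} Extremes, Regular variation, Random fields, Tail measure, Mass transport

\noindent{\bf MSC Classification:} 60G70, 60G60, 60G55

\section{Introduction}

The large values of a stationary regularly varying random field $X=(X_t)_{t\in\Z^k}$ typically come in clusters. For time series, the limit of the point process of exceedances was obtained by Davis and Hsing \cite{DH} and was expressed through the spectral tail process by Basrak and Segers \cite{BS}. Wu and Samorodnitsky \cite{WS} and Basrak and Planini\'c \cite{BP} treated fields observed on boxes, and Stehr and R{\o}nn-Nielsen \cite{SR} studied maxima over unions of convex bodies. Passeggeri and Wintenberger \cite{PW} allow arbitrary finite sets $\Lambda_n\subset\Z^k$ with $|\Lambda_n|\to\infty$ and consider
\[
N_n^\Lambda=\sum_{t\in\Lambda_n}\varepsilon_{X_t/a_n},\qquad\text{where}\quad|\Lambda_n|\,\P(|X_0|>a_n)\to1 .
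\]
Their geometric assumption, Condition $(\cD^\Lambda)$, says that the part of $\Lambda_n$ lying after a typical point looks like one of countably many patterns. Under anti-clustering and mixing conditions they compute the Laplace functional of the limit $N^\Lambda$ from the spectral tail field (their Theorem 10). Their main result is Theorem 17, together with its cluster forms, Theorem 19 and Proposition 21. It identifies the limit as
\begin{equation}\label{eq:rep}
N^\Lambda=\sum_{j\in I^*}\sum_{i\ge1}\sum_{t\in\Xi_j^*}\varepsilon_{(\gamma_j^*c_j/\Gamma_{j,i})^{1/\alpha}Q^{(i)}_{j,t}} .
\end{equation}
Here the $\Xi^*_j$ are periodic sets with finite cells $\cE_j$ and weights $\gamma_j^*$, and the clusters $Q_j^{(i)}$ come from conditioning $X$ to be large on $\cE_j$. All our references are to the arXiv version of \cite{PW} of February 2022.

The proof in \cite{PW} is the only one we know at this level of generality. It develops a lattice theory of the patterns (Propositions 3--9), cuts the finite index sets into translates of the cells and a remainder, and runs a telescoping argument over the pieces. Each normalisation of the clusters then needs its own summability lemma and time change formula.

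Our proof never cuts up the index sets. We view $\Lambda_n$ from a uniformly chosen point and let $n\to\infty$ once, which gives a random set $A$. The logarithm of the limiting Laplace functional is then an integral with respect to the law of $A$ and the tail measure of $X$. Such an integral depends only on the sum of the integrand over all positions of the origin in $A$. The various formulas of \cite{PW} correspond to integrands with the same sum, so they are equal. The complete argument consists of Sections \ref{sec:pfA} and \ref{sec:pfmain}.

The same approach shows that the main theorem needs a correction. Proposition 8 of \cite{PW} asserts that $\kappa:=\sum_j\gamma_j^*|\cE_j|$ always equals $1$. This can fail (Example \ref{ex:counter}), and Theorem 17 is false for every sequence $(\Lambda_n)$ for which it fails. We prove the theorem for all the other sequences, without Condition $(A^\Lambda_\rho)$ of \cite{PW}. We also show that $\kappa=1$ is automatic when there are finitely many patterns or when $k=1$. Whatever the value of $\kappa$, we obtain a cluster representation that uses only the ordinary spectral tail field, which \cite{PW} does in the lattice case.

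The tools are not new. Limits from a uniform root and mass transport are due, in the form used here, to Benjamini and Schramm \cite{BeS} and Aldous and Lyons \cite{AL}; in Palm theory the identity goes back to Mecke \cite{Me}. Planini\'c \cite{Pl} and Last \cite{La} applied Palm theory to tail fields on a whole group, and anchoring a cluster at one of its exceedances comes from \cite{BP}. For $A=\Z$, our summability lemma and the $\ell^\alpha$ normalisation are known from \cite{Ja,PS,DHS}. The telescoping step in Section \ref{sec:laplace} is that of \cite[Theorem 10]{PW}, who credit it to Jakubowski and co-authors, see \cite{BJMW}. Our contribution is to apply mass transport to the index set and the field together.

Section \ref{sec:prel} fixes the notation and the assumptions. Section \ref{sec:lattice} describes the limit of the index sets and Section \ref{sec:main} states the limit theorems. Their proofs are in Sections \ref{sec:pflattice} and \ref{sec:pfmain}, respectively. No result of \cite{PW} is used.

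\section{Preliminaries, notation and main assumptions}\label{sec:prel}

Throughout, $X$ is a stationary $\R^d$-valued random field whose finite-dimensional distributions are regularly varying with index $\alpha>0$. We fix a translation invariant total order $\prec$ on $\Z^k$ and write $S^+=\{t\in S:t\succ0\}$ and $K_p=[-p,p]^k\cap\Z^k$. The subsets of $\Z^k$ carry the product topology. For $x\in(\R^d)^{\Z^k}$ we put $x_{t+\cdot}=(x_{t+s})_{s\in\Z^k}$ and $\|x\|_{S,\alpha}=(\sum_{t\in S}|x_t|^\alpha)^{1/\alpha}$.

\subsection{Tail measure and spectral tail fields}

Regular variation provides a $\sigma$-finite measure $\nu$ on $(\R^d)^{\Z^k}$ with no mass at the origin, the \emph{tail measure}, such that
\begin{equation}\label{eq:rv}
\lim_{u\to\infty}\frac{\E[F(X/u)]}{\P(|X_0|>u)}=\int F\,d\nu
\end{equation}
for every bounded continuous $F$ that depends on finitely many coordinates and vanishes near the origin. This is \cite[Theorem 4.1]{SZM}, which does not assume stationarity and so applies after enumerating $\Z^k$. The measure $\nu$ is homogeneous of order $-\alpha$, satisfies $\nu(|x_0|>1)=1$, and inherits shift invariance from $X$.

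Let $\Upsilon\subset\Z^k$ be finite. A \emph{modulus} on $\Upsilon$ is a continuous function $\rho\ge0$ of $(x_t)_{t\in\Upsilon}$ that is positively homogeneous of degree one and vanishes only when all these coordinates do. By compactness it lies between two positive multiples of $\max_{t\in\Upsilon}|x_t|$. Put
\[
c=\nu(\rho>1)=\lim_{u\to\infty}\frac{\P(\rho(X)>u)}{\P(|X_0|>u)}\in(0,\infty).
\]
The \emph{$\Upsilon$-spectral tail field} $\Theta_\Upsilon$ has the law of $x/\rho(x)$ under $\nu(\,\cdot\mid\rho>1)$. Equivalently, it is the limit in law of $X/\rho(X)$ given $\rho(X)>u$. Homogeneity of $\nu$ gives the polar formula
\begin{equation}\label{eq:polar}
\int_{\{\rho>0\}}F\,d\nu=c\int_0^\infty\E[F(y\Theta_\Upsilon)]\dy,\qquad F\ge0 .
\end{equation}
The choice $\rho(x)=|x_0|$ gives $c=1$ and the ordinary spectral tail field $\Theta$.

\subsection{Condition $(\cD^\Lambda)$ on the index set}

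Let $T_n$ be uniform on $\Lambda_n$ and independent of $X$, and set $A_n=\Lambda_n-T_n$. In this notation the condition of \cite{PW} reads as follows.

\medskip\noindent\textbf{Condition} $(\cD^\Lambda)$: \emph{There are $q\le\infty$ distinct sets $\cD_i\subset(\Z^k)^+$, with weights $\lambda_i>0$ adding up to $1$, such that}
\[
\lim_{p\to\infty}\lim_{n\to\infty}\P(A_n^+\cap K_p=\cD_i\cap K_p)=\lambda_i\qquad\text{\emph{for every }}i.
\]
It clearly holds if $A_n^+$ converges in law to a limit that takes countably many values.

\subsection{Mixing and anti-clustering conditions}

Fix integers $r_n\to\infty$ with $k_n=\lfloor|\Lambda_n|/|\Lambda_{r_n}|\rfloor\to\infty$, and let $\tilde N_n=\sum_{t\in\Lambda_{r_n}}\varepsilon_{X_t/a_n}$. Point processes live on $\R^d\setminus\{0\}$. We write $\mathbb C_K^+$ for the non-negative continuous functions with compact support in that space, extended by $g(0)=0$, and $\Psi_\xi(g)=\E[e^{-\int g\,d\xi}]$.

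\medskip\noindent\textbf{Condition} $\mathcal A^\Lambda(a_n)$: \emph{For all $g\in\mathbb C_K^+$ we have $\Psi_{N_n^\Lambda}(g)-\Psi_{\tilde N_n}(g)^{k_n}\to0$.}

\medskip For $\delta>0$ and finite sets $\Upsilon\ni0$ and $R$, put
\[
\pi_n(\Upsilon,R)=\P\Big(\max_{t\in R}|X_t|>\delta a_n\,\Big|\,\max_{t\in\Upsilon}|X_t|>\delta a_n\Big),\qquad
R_n(\Upsilon)=\bigcup_{t:\,t+\Upsilon\subset\Lambda_{r_n}}(\Lambda_{r_n}-t)^+ .
\]

\noindent\textbf{Condition} AC$(\Upsilon)$: \emph{For all $\delta>0$ we have $\lim_{l\to\infty}\limsup_{n\to\infty}\pi_n(\Upsilon,R_n(\Upsilon)\setminus K_l)=0$.}

\medskip Condition (AC$^\Lambda_\succeq$) of \cite{PW} is AC$(\{0\})$. Their Condition (AC$^\Lambda_{\succeq,I^*}$) is AC$(\cE_j)$ for all the cells $\cE_j$, $j\in I^*$, defined in the next section. We treat the two at once through an averaged version.

\medskip\noindent\textbf{Condition} $(\overline{\rm AC})$: \emph{For all $\delta>0$ we have $\lim_{l\to\infty}\limsup_{n\to\infty}\beta_{n,l}=0$, where $\beta_{n,l}=\E[\pi_n(\{0\},A_{r_n}^+\setminus K_l)]$.}

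\medskip Since $A_{r_n}^+\subset R_n(\{0\})$, Condition (AC$^\Lambda_\succeq$) implies $(\overline{\rm AC})$.

\section{Lattice properties}\label{sec:lattice}

The following is all the geometry that the limit theorems require.

\begin{proposition}\label{prop:A}
Under $(\cD^\Lambda)$, the sets $A_n$ converge in law to a random set $A\ni0$ with $\P(A^+=\cD_i)=\lambda_i$. For all $t\in\Z^k$ and all measurable $\phi\ge0$,
\begin{equation}\label{eq:reroot}
\E[\phi(A-t)\one(t\in A)]=\E[\phi(A)\one(-t\in A)].
\end{equation}
Call $\Xi$ an \emph{atom} if $\P(A=\Xi)>0$. In that case all the sets $\Xi-t$, $t\in\Xi$, have the same probability, and $\Xi$ is a finite union of cosets of its lattice of periods $\{z:\Xi+z=\Xi\}$.
\end{proposition}

Let $I^*$ index the translation classes of atoms. In class $j$ choose an atom $\Xi_j^*$, let $\cL_j$ be its lattice of periods, and let the \emph{cell} $\cE_j\subset\Xi_j^*$ contain one point of each coset. After a translation we may assume that $0$ is the least point of $\cE_j$. Put $\gamma_j^*=\P(A=\Xi_j^*)$. The atoms of class $j$ are the $|\cE_j|$ distinct sets $\Xi_j^*-e$, $e\in\cE_j$, so
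\[
\kappa:=\sum_{j\in I^*}\gamma_j^*|\cE_j|=\P(A\text{ is an atom}).
\]
Our results hold for every such choice. The objects with the same names in \cite{PW} are one of them, each class being counted once, as in the running example there. Their $\cL_j$ is defined from $\cD_j=(\Xi^*_j)^+$, but it is the same lattice: it preserves $\Xi_j^*$ by construction, and every period $z\succ0$ meets its defining conditions $z\in\cD_j$ and $(\cD_j-z)^+=\cD_j$.

\begin{example}
For a finite set $\mathcal C\subset\Z^{k-1}$ of stations and $\Lambda_n=\mathcal C\times\{1,\dots,n\}$, the limit is $A=(\mathcal C-U)\times\Z$ with $U$ uniform on $\mathcal C$. There is one class, with weight $1/|\mathcal C|$ and a cell of $|\mathcal C|$ points, so $\kappa=1$.
\end{example}

The next proposition serves only to check that $\kappa=1$. Call $(A-s)^+$ the \emph{future} of a point $s\in A$. The order is \emph{Archimedean} if for all $z\succ0$ and all $t$ some multiple of $z$ exceeds $t$.

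\begin{proposition}\label{prop:kappa}
Under $(\cD^\Lambda)$, we have $\kappa=1$ if and only if the points of $A$ have a.s.\ finitely many distinct futures. This holds if $q<\infty$. It also holds if the order is Archimedean, in particular if $k=1$.
\end{proposition}

\begin{example}\label{ex:counter}
Order $\Z^2$ lexicographically and let
\[
\Lambda_n=\{(-j,2^jm):0\le j\le n,\ 1\le m\le2^{n-j}\}.
\]
The column with abscissa $-j$ carries a proportion of the points tending to $2^{-j-1}$. For fixed $j$ and $p$, all but boundedly many of its points $t$ satisfy $(\Lambda_n-t)^+\cap K_p=\cD_j\cap K_p$, where
\[
\cD_j=\Big(\bigcup_{i=0}^j\{i\}\times2^{j-i}\Z\Big)^+ .
\]
Hence $(\cD^\Lambda)$ holds with $\lambda_j=2^{-j-1}$, $j\ge0$.

If the abscissa of $T_n$ is at least $-J$ and $n\ge J+m$, then $A_n$ meets $\{-m\}\times[-2^{J+m},2^{J+m}]$. Letting $n\to\infty$ and then $J\to\infty$, we see that $A$ a.s.\ meets every column to the left of the origin. It also has a rightmost column, because $A^+$ is one of the $\cD_j$. So all its periods are vertical, and it consists of infinitely many cosets. By Proposition \ref{prop:A} there is no atom: $I^*=\emptyset$ and $\kappa=0$, contrary to \cite[Propositions 7 and 8]{PW}.

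An iid Pareto field satisfies the mixing condition, and the conditions of \cite[Theorem 17]{PW} indexed by $I^*$ are void. That theorem would give $N^\Lambda=0$, whereas the limit is a non-zero Poisson process.
\end{example}

\section{Main results}\label{sec:main}

\subsection{The limit expressed using the spectral tail field}

We take $A$ independent of $\Theta$.

\begin{theorem}\label{thm:1}
Assume $(\cD^\Lambda)$, $\mathcal A^\Lambda(a_n)$ and $(\overline{\rm AC})$. Then $\|\Theta\|_{A,\alpha}<\infty$ a.s.\ and $N_n^\Lambda\stackrel{d}{\to}N^\Lambda$. With $Q=\Theta/\|\Theta\|_{A,\alpha}$ we have, for $g\in\mathbb C_K^+$,
\begin{align}
-\log\Psi_{N^\Lambda}(g)&=\int_0^\infty\sum_i\lambda_i\,\E\Big[\big(1-e^{-g(y\Theta_0)}\big)e^{-\sum_{t\in\cD_i}g(y\Theta_t)}\Big]\dy\label{eq:a}\\
&=\int_0^\infty\E\Big[1-e^{-\sum_{t\in A}g(yQ_t)}\Big]\dy .\label{eq:b}
\end{align}
One can take $N^\Lambda=\sum_{i\ge1}\sum_{t\in A^{(i)}}\varepsilon_{\Gamma_i^{-1/\alpha}Q_t^{(i)}}$, where the $(A^{(i)},Q^{(i)})$ are iid copies of $(A,Q)$, independent of a unit rate Poisson process $(\Gamma_i)$ on $(0,\infty)$.
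\end{theorem}

Formula \eqref{eq:a} contains Theorem 10 of \cite{PW}. When $A$ is a.s.\ a lattice, \eqref{eq:b} gives their Theorem 12.

\subsection{The limit expressed using the $\Upsilon$-spectral tail fields}

For each $j\in I^*$ let $\rho_j$ be any modulus on $\cE_j$, with constant $c_j$ and spectral tail field $\Theta_{\cE_j}$. Set
\[
\tilde\cD_j=\cE_j+\cL_j^+,\qquad Z_j(x)=\Big(\sum_{s\in\cL_j}\rho_j(x_{s+\cdot})^\alpha\Big)^{1/\alpha},\qquad Q_j=\frac{\Theta_{\cE_j}}{Z_j(\Theta_{\cE_j})} .
\]

\begin{theorem}\label{thm:2}
Assume $(\cD^\Lambda)$ and $\mathcal A^\Lambda(a_n)$.

\noindent\textnormal{(1)} If $\kappa=1$ and \textnormal{(AC$^\Lambda_{\succeq,I^*}$)} holds, then $Z_j(\Theta_{\cE_j})<\infty$ a.s.\ for all $j\in I^*$ and $N_n^\Lambda\stackrel{d}{\to}N^\Lambda$, where for $g\in\mathbb C_K^+$
\begin{align}
-\log\Psi_{N^\Lambda}(g)&=\int_0^\infty\sum_{j\in I^*}\gamma_j^*c_j\,\E\Big[\big(1-e^{-\sum_{t\in\cE_j}g(y\Theta_{\cE_j,t})}\big)e^{-\sum_{t\in\tilde\cD_j}g(y\Theta_{\cE_j,t})}\Big]\dy\label{eq:c}\\
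&=\sum_{j\in I^*}\gamma_j^*c_j\int_0^\infty\E\Big[1-e^{-\sum_{t\in\Xi_j^*}g(yQ_{j,t})}\Big]\dy .\label{eq:d}
\end{align}
The limit has the representation \eqref{eq:rep}, in which the $Q_j^{(i)}$ are copies of $Q_j$, the $(\Gamma_{j,i})_{i\ge1}$ are unit rate Poisson processes, and all of these are independent.

\noindent\textnormal{(2)} If $\kappa<1$ and $(\overline{\rm AC})$ holds, then the right-hand sides of \eqref{eq:c} and \eqref{eq:d} are strictly smaller than $-\log\Psi_{N^\Lambda}(g)$ whenever $\nu(g(x_0)>0)>0$.
\end{theorem}

\begin{remark}
Part (1) consists of Theorems 17 and 19 and the representation in Proposition 21 of \cite{PW}, without their assumption $(A^\Lambda_\rho)$. Part (2) shows that no sequence of index sets is lost by asking for $\kappa=1$. Indeed, let $r_n$ grow so slowly that $|\Lambda_{r_n}|^2/|\Lambda_n|\to0$. By a union bound, an iid Pareto field then satisfies every AC$(\Upsilon)$. It also satisfies the mixing condition, and $(A^\Lambda_\rho)$ for the maximum norm. So it contradicts \cite[Theorem 17]{PW} as soon as $\kappa<1$. For such index sets the limit is given by Theorem \ref{thm:1}.
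\end{remark}

\section{Proofs in Section \ref{sec:lattice}}\label{sec:pflattice}

\subsection{Proof of Proposition \ref{prop:A}}\label{sec:pfA}

Let $O$ be an open family of sets, and take finitely many $\cD_i$ in $O$. For large $p$ their cylinders $\{S:S\cap K_p=\cD_i\cap K_p\}$ are disjoint and contained in $O$. Hence $\liminf_n\P(A_n^+\in O)\ge\sum_{\cD_i\in O}\lambda_i$. By the portmanteau theorem, the law of $A_n^+$ converges to $\sum_i\lambda_i\varepsilon_{\cD_i}$.

If $B\ni0$ is finite with least point $b$, then
\[
\P(B\subset A_n)=\P\big((B-b)^+\subset A_n^+\big),
\]
since both sides are the number of translates of $B$ inside $\Lambda_n$ divided by $|\Lambda_n|$. So these probabilities converge. By inclusion--exclusion the law of $A_n\cap K_p$ converges for every $p$. Thus $A_n$ has a limit $A$, and $A^+$ has the stated law.

With $A_n$ in place of $A$, both sides of \eqref{eq:reroot} equal $|\Lambda_n|^{-1}\sum_{s\in\Lambda_n\cap(\Lambda_n+t)}\phi(\Lambda_n-s)$. The identity passes to the limit for continuous $\phi$, and therefore holds for all measurable $\phi\ge0$.

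Finally, let $\Xi$ be an atom and $t\in\Xi$. Taking for $\phi$ the indicator of $\{\Xi-t\}$ gives $\P(A=\Xi)=\P(A=\Xi-t)$. There can thus be only finitely many distinct sets $\Xi-t$, and they correspond to the cosets that make up $\Xi$. \qed

\subsection{Proof of Proposition \ref{prop:kappa}}

By \eqref{eq:reroot}, an almost sure property of $A$ holds a.s.\ for all the sets $A-s$, $s\in A$. In particular every future is one of the $\cD_i$. An atom of class $j$ has at most $|\cE_j|$ futures, which proves the ``only if'' part.

Put $\cD_i^0=\cD_i\cup\{0\}$ and, as in \cite{PW}, $\cG_i=\{z\in\cD_i^0:(\cD_i-z)^+=\cD_i\}$. If two points $s'\preceq s$ of $A$ have future $\cD_i$, then $s-s'\in\cG_i$. Conversely, let $z\in\cG_i$. The event $\{-z\in A,\ (A+z)^+=\cD_i\}$ is contained in $\{A^+=\cD_i\}$, and by \eqref{eq:reroot} it has the same probability. Hence, almost surely,
\begin{equation}\label{eq:back}
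\text{if $s\in A$ has future $\cD_i$ and $z\in\cG_i$, then $s-z$ lies in $A$ and has future $\cD_i$.}
\end{equation}

Call $\cD_i$ \emph{initial} if for every $t\in A$ some point $s'\preceq t$ of $A$ has future $\cD_i$. In that case any point $s$ with future $\cD_i$ satisfies
\[
A-s=\{u-z:u\in\cD_i^0,\ z\in\cG_i\}.
\]
The inclusion $\supset$ follows from \eqref{eq:back}. For the other one, given $t\in A$, choose $s'\preceq\min(s,t)$ with future $\cD_i$ and write $t-s=(t-s')-(s-s')$. So on the event that some future is initial, $A$ takes countably many values and is a.s.\ an atom. If there are finitely many futures, one of them is initial. This proves the ``if'' part and the case $q<\infty$.

Now let the order be Archimedean. If two points share a future, iterating \eqref{eq:back} shows that this future is initial. Let $V$ be the family of sets whose points all have different futures. Summing \eqref{eq:reroot} over $t$ with $\phi(S)=\one(S\in V,\,S^+=\cD_i)$ gives $\E[|A|\phi(A)]\le1$ for every $i$. So on $\{A\in V\}$ the set $A$ is a.s.\ finite, and is again a.s.\ an atom. \qed

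\section{Proofs in Section \ref{sec:main}}\label{sec:pfmain}

Let $\mu$ be the product of the law of $A$ and $\nu$. It is a $\sigma$-finite measure on pairs $(S,x)$ with $0\in S$, and ``a.e.''\ refers to it. Sections \ref{sec:laplace}--\ref{sec:pf1} use the assumptions of Theorem \ref{thm:1}. Fix $g\in\mathbb C_K^+$ and define
\[
f(S,x)=\big(1-e^{-g(x_0)}\big)e^{-\sum_{t\in S^+}g(x_t)},\qquad H(S,x)=1-e^{-\sum_{t\in S}g(x_t)} .
\]
For numbers $b_t\ge0$, only finitely many of them non-zero, we have the telescoping identity
\begin{equation}\label{eq:tele}
1-e^{-\sum_tb_t}=\sum_t\big(1-e^{-b_t}\big)e^{-\sum_{s\succ t}b_s}.
\end{equation}

\subsection{Convergence of the Laplace functionals}\label{sec:laplace}

Put $p_n=\P(|X_0|>a_n)$, so that $k_n|\Lambda_{r_n}|p_n\to1$. By \eqref{eq:tele} and stationarity,
\[
k_n\big(1-\Psi_{\tilde N_n}(g)\big)=k_n|\Lambda_{r_n}|\,\E[f(A_{r_n},X/a_n)]\sim p_n^{-1}\E[f(A_{r_n},X/a_n)].
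\]
Choose $\delta>0$ such that $g$ vanishes on the closed ball of radius $\delta$. Then
\[
0\le f(S\cap K_l,x)-f(S,x)\le\one\Big(|x_0|>\delta,\ \sup_{t\in S^+\setminus K_l}|x_t|>\delta\Big),
\]
so replacing $A_{r_n}$ by $A_{r_n}\cap K_l$ changes $p_n^{-1}\E[f(A_{r_n},X/a_n)]$ by at most $(\delta^{-\alpha}+o(1))\beta_{n,l}$. The set $A_{r_n}\cap K_l$ takes finitely many values, so Proposition \ref{prop:A} and \eqref{eq:rv} give
\[
p_n^{-1}\E[f(A_{r_n}\cap K_l,X/a_n)]\to\int f(S\cap K_l,x)\,d\mu .
\]
As $l\to\infty$ the right-hand side tends to $\int f\,d\mu$, by domination by $\one(|x_0|>\delta)$. Condition $(\overline{\rm AC})$ now yields $k_n(1-\Psi_{\tilde N_n}(g))\to\int f\,d\mu<\infty$, and the mixing condition yields
\begin{equation}\label{eq:limit}
\Psi_{N_n^\Lambda}(g)\to\exp\Big(-\int f\,d\mu\Big).
\end{equation}

\subsection{Mass transport}

For $t\in S$, let $\theta_t(S,x)=(S-t,x_{t+\cdot})$ be the pair with its origin moved to $t$. For measurable $h\ge0$ put
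\[
\Sigma h(S,x)=\sum_{t\in S}h(\theta_t(S,x)).
\]
Moving the origin does not change $\Sigma h$. By \eqref{eq:reroot} and the shift invariance of $\nu$, the map $\theta_t$ carries the restriction of $\mu$ to $\{t\in S\}$ onto its restriction to $\{-t\in S\}$. This has two consequences. First, a property that holds a.e.\ holds a.e.\ for all positions of the origin in $S$. Second, for measurable $h_1,h_2\ge0$,
\begin{equation}\label{eq:mtp}
\int h_1\,\Sigma h_2\,d\mu=\int h_2\,\Sigma h_1\,d\mu ,
\end{equation}
because the term $t$ on the left equals the term $-t$ on the right.

\begin{lemma}\label{lem:sum}
We have $\|x\|_{S,\alpha}<\infty$ a.e.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and let $C=\{t\in S:|x_t|>\delta\}$. For $m>l$, Proposition \ref{prop:A} and the portmanteau inequality for open sets in \eqref{eq:rv} give
\[
\mu\big(0\in C,\ C^+\cap(K_m\setminus K_l)\ne\emptyset\big)\le\delta^{-\alpha}\limsup_{n\to\infty}\beta_{n,l}.
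\]
Letting $m\to\infty$ and then $l\to\infty$ shows that $C^+$ is finite a.e.\ on $\{0\in C\}$. The same holds at every position of the origin, so a.e.\ $C$ is empty or has a last point.

Let $h=\one(0\text{ is the last point of }C)$, so that $\Sigma h\le1$. If $\phi\ge0$ is integrable, \eqref{eq:mtp} gives $\int h\,\Sigma\phi\,d\mu\le\int\phi\,d\mu<\infty$. Hence $\Sigma\phi<\infty$ a.e.\ on $\{h=1\}$. Moving the origin to the last point of $C$, we conclude that
\[
\Sigma\phi<\infty\quad\text{a.e.\ on }\{C\neq\emptyset\}.
\]
The choice $\phi=\one(|x_0|>\delta)$ shows that $C$ is finite a.e., and so $M(S,x)=\sup_{t\in S}|x_t|$ is finite a.e. Next take $\phi=|x_0|^\alpha\one(\delta<M\le1/\delta)$. It is integrable, since by \eqref{eq:polar}
\[
\int\phi\,d\mu=\E\int_0^\infty\one\big(\delta<yM(A,\Theta)\le1/\delta\big)\frac{\alpha\,dy}{y}\le2\alpha\log(1/\delta).
\]
Thus $\|x\|_{S,\alpha}<\infty$ a.e.\ on $\{\delta<M\le1/\delta\}$. Let $\delta\to0$.
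\end{proof}

Put $w=|x_0|^\alpha/\|x\|_{S,\alpha}^\alpha$, with $0/0=0$. By the lemma, $\Sigma w=1$ a.e.\ on $\{\|x\|_{S,\alpha}>0\}$. So \eqref{eq:mtp} gives the identity from which all the formulas follow:
\begin{equation}\label{eq:key}
\int h\,d\mu=\int w\,\Sigma h\,d\mu\qquad\text{for every $h\ge0$ that vanishes on }\{\|x\|_{S,\alpha}=0\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:pf1}

By \eqref{eq:polar}, the integral $\int f\,d\mu$ is the right-hand side of \eqref{eq:a}, and Lemma \ref{lem:sum} implies $\|\Theta\|_{A,\alpha}<\infty$ a.s. The lemma also shows that a.e.\ only finitely many $g(x_t)$, $t\in S$, are non-zero. Hence $\Sigma f=H$ a.e.\ by \eqref{eq:tele}, and \eqref{eq:key} and \eqref{eq:polar} give
\begin{equation}\label{eq:wH}
\int f\,d\mu=\int wH\,d\mu=\E\int_0^\infty\frac{H(A,y\Theta)}{\|\Theta\|_{A,\alpha}^{\alpha}}\dy=\E\int_0^\infty H(A,yQ)\dy .
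\end{equation}
The last step replaces $y$ by $y/\|\Theta\|_{A,\alpha}$, and the result is \eqref{eq:b}.

The pairs $(\Gamma_i^{-1/\alpha},(A^{(i)},Q^{(i)}))$ form an independently marked Poisson process with intensity $d(-y^{-\alpha})$. So the process $N^\Lambda$ in the statement has Laplace functional \eqref{eq:b}. It is locally finite, having on average $\delta^{-\alpha}$ points outside the ball of radius $\delta$. Convergence of Laplace functionals on $\mathbb C_K^+$ is equivalent to convergence in distribution \cite[Proposition 3.19]{Re}, so \eqref{eq:limit} concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm:2}}

We first check that the assumptions of part (1) imply $(\overline{\rm AC})$. Let $j\in I^*$ and $e\in\cE_j$, and choose $m$ with $e\in K_m$. Suppose that $S=\Lambda_{r_n}-s$ contains $\cE_j-e$. Then $S+e$ is a translate of $\Lambda_{r_n}$ containing $\cE_j$. As $e\succeq0$, we get $(S^+\setminus K_l)+e\subset R_n(\cE_j)\setminus K_{l-m}$ for $l\ge m$. Shifting the field by $e$ and using $\P(\max_{t\in\cE_j}|X_t|>u)\le|\cE_j|\,\P(|X_0|>u)$, we obtain
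\begin{equation}\label{eq:ac}
\pi_n(\{0\},S^+\setminus K_l)\le|\cE_j|\,\pi_n\big(\cE_j,R_n(\cE_j)\setminus K_{l-m}\big).
\end{equation}
Let $\eta>0$. Since $\kappa=1$, finitely many atoms $\Xi_j^*-e$ carry probability greater than $1-\eta$. For large $n$, therefore, $A_{r_n}$ contains one of the corresponding finite sets $\cE_j-e$ with probability greater than $1-\eta$. By \eqref{eq:ac} and (AC$^\Lambda_{\succeq,I^*}$) we have $\lim_l\limsup_n\beta_{n,l}\le\eta$, as required. Theorem \ref{thm:1} and its proof thus apply in both parts.

The sets $\cE_j+s$, $s\in\cL_j$, partition $\Xi_j^*$, so $Z_j(x)$ lies between two positive multiples of $\|x\|_{\Xi_j^*,\alpha}$. As $\gamma_j^*>0$, Lemma \ref{lem:sum} shows that $Z_j$ is finite $\nu$-a.e., and hence $Z_j(\Theta_{\cE_j})<\infty$ a.s. Define two functions that vanish unless $S$ is one of the $\Xi_j^*$, by
\[
f_1(\Xi_j^*,x)=\big(1-e^{-\sum_{t\in\cE_j}g(x_t)}\big)e^{-\sum_{t\in\tilde\cD_j}g(x_t)},\qquad
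f_2(\Xi_j^*,x)=H(\Xi_j^*,x)\,\frac{\rho_j(x)^\alpha}{Z_j(x)^\alpha}.
\]
Both vanish where $\rho_j(x)=0$. By \eqref{eq:polar}, the integral $\int f_1\,d\mu$ is the right-hand side of \eqref{eq:c}. By \eqref{eq:polar} and the substitution used in \eqref{eq:wH}, the integral $\int f_2\,d\mu$ is the right-hand side of \eqref{eq:d}.

For $S=\Xi_j^*$, only the points of $\cL_j$ contribute to $\Sigma f_1$ and $\Sigma f_2$. Then $\Sigma f_1=H$ a.e.\ by \eqref{eq:tele} with $b_s=\sum_{t\in\cE_j+s}g(x_t)$, $s\in\cL_j$, and $\Sigma f_2=H$ a.e.\ by the definition of $Z_j$. Moving the origin extends these identities to all atoms $S$, and both sums vanish if $S$ is not an atom. So \eqref{eq:key} gives
\[
\int f_1\,d\mu=\int f_2\,d\mu=\int_{\{S\text{ is an atom}\}}wH\,d\mu .
\]
By \eqref{eq:wH}, we also have $-\log\Psi_{N^\Lambda}(g)=\int wH\,d\mu$.

If $\kappa=1$ the two integrals of $wH$ agree, which proves \eqref{eq:c} and \eqref{eq:d}. The process \eqref{eq:rep} has Laplace functional \eqref{eq:d}, by the same Poisson computation as before, and so has the law of $N^\Lambda$. If $\kappa<1$ the two integrals differ, because $wH>0$ a.e.\ on $\{S\text{ is not an atom},\ g(x_0)>0\}$, a set of measure $(1-\kappa)\,\nu(g(x_0)>0)>0$. \qed

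\end{document}
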